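\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
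\newcommand{\Ninf}{N_{\mathrm{inf}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}

\title{On the $(\varphi,\Gamma)$-modules trivial modulo an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field $k$ and let $L/K$ be any Galois extension with perfectoid completion. For every closed Galois-stable ideal $I$ of $W(\OO_{\widehat L}^\flat)[1/p]$, apart from explicit degenerate cases, we determine the representations coming from $(\varphi,\Gamma)$-modules of finite height that are trivial modulo $I$. Exactly three classes occur, and one Kummer class separates the crystalline case from the semi-stable case. We also prove that $(A_{\mathrm{inf}}/[a])^{G_K}=W(k)$. For the cyclotomic extension it follows that either of the two conditions in T.~Watanabe's classification of crystalline representations suffices alone, with no $\varphi$-finiteness hypothesis.

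\vspace{2ex}
Soient $K$ un corps $p$-adique de corps r\'esiduel parfait $k$ et $L/K$ une extension galoisienne de compl\'et\'e perfecto\"ide. Pour tout id\'eal ferm\'e $I$ de $W(\OO_{\widehat L}^\flat)[1/p]$ stable par Galois, hormis des cas d\'eg\'en\'er\'es explicites, nous d\'eterminons les repr\'esentations provenant des $(\varphi,\Gamma)$-modules de hauteur finie triviaux modulo $I$. Trois classes exactement apparaissent, et une classe de Kummer distingue le cas cristallin du cas semi-stable. Nous montrons aussi que $(A_{\mathrm{inf}}/[a])^{G_K}=W(k)$. Dans le cas cyclotomique, chacune des deux conditions de T.~Watanabe suffit donc \`a elle seule, sans hypoth\`ese de $\varphi$-finitude.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, absolute ramification index $e$ and absolute Galois group $G$. By a theorem of J.-M. Fontaine \cite{Fon90}, free $\Z_p$-representations of $G$ are classified by \'etale $(\varphi,\Gamma)$-modules. For $e=1$, L. Berger \cite{Ber04}, building on work of N. Wach and P. Colmez, recognized the crystalline ones by a congruence: they contain a lattice of finite height over $W(k)[[\mu]]$ on which $\Gamma$ acts trivially modulo $\mu=[\epsilon]-1$. For ramified $K$, the natural replacement for $W(k)[[\mu]]$ does not see the ramification \cite{Wat26}, and T. Watanabe \cite{Wat24} works over a perfect ring instead.

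We describe his setting in greater generality. A \emph{tower} is a Galois extension $L/K$ whose completion is perfectoid. Examples are the cyclotomic extension $K_\infty=K(\mu_{p^\infty})$, the Lubin--Tate extensions, and $\overline K$. Put $\Gamma=\Gal(L/K)$, $F=\Cp^\flat$, and
\[
A=W(\OO_F),\qquad A_L=W(\OO_{\widehat L}^\flat),\qquad \fn=W(\fm_F),\qquad \fq=\bigcup_{a\in\fm_F}[a]A.
\]
For an ideal $J\subseteq A$ put $J_L=J\cap A_L$. Let $\xi\in A_L$ generate the kernel of Fontaine's map $\theta$, and put $\xi_n=\varphi^{-n}(\xi)$ for $n\in\Z$. Then $\mu A=\bigcap_{n\ge0}\xi_nA$.

A \emph{$(\varphi,\Gamma)$-module over $A_L$} is a finite free $A_L$-module $N$ with a continuous semi-linear $\Gamma$-action and an equivariant isomorphism $(\varphi^*N)[1/\varphi(\xi)]\cong N[1/\varphi(\xi)]$. It gives a free $\Z_p$-representation $T(N)=(N\otimes_{A_L}W(F))^{\varphi=1}$. For a $\Gamma$-stable ideal $I$, we call $N$ \emph{trivial modulo $I$} if $N/IN$ has a $\Gamma$-invariant basis, and \emph{rationally trivial modulo $I$} if $(N/IN)[1/p]$ has one.

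\begin{theorem}[\cite{Wat24}]\label{thm:Wat}
Let $L=K_\infty$ and let $a\in\OO_{\widehat L}^\flat$ have valuation $p/e$. The functor $T$ is an equivalence onto the free crystalline $\Z_p$-representations from the category of $(\varphi,\Gamma)$-modules $N$ over $A_L$ satisfying both of the following conditions.
\begin{enumerate}
\item[(W1)] $N$ is trivial modulo $\mu$.
\item[(W2)] $N/[a]N$ is generated by $\Gamma$-invariant elements that are $\varphi$-finite, i.e., whose Frobenius iterates span a finite dimensional $W(k)[1/p]$-vector space.
\end{enumerate}
\end{theorem}

Two problems are left open in the introduction of \cite{Wat24}. One is whether (W1) implies that $T(N)$ is crystalline. The other is whether $(A_L/\fq_L)^\Gamma=W(k)$. This equality was claimed by H. Du \cite{Du}, but Watanabe reports an apparent gap in the proof, which is one of his reasons for imposing $\varphi$-finiteness. We settle both problems while answering a more general one.

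\begin{question}
Given a tower $L$ and a $\Gamma$-stable ideal $I\subseteq A_L$, which representations come from modules that are rationally trivial modulo $I$?
\end{question}

\begin{definition}
A \emph{modulus} is a $\Gamma$-stable ideal $I\subseteq A_L$ such that $A_L/I$ is $p$-torsion free and $p$-adically separated, $I\ne A_L$, $I\neq\fn_L$, and $I\not\subseteq\xi_nA_L$ for every $n<0$. We write $\Mod^I_{\varphi,\Gamma}(A_L)$ for the category of $(\varphi,\Gamma)$-modules over $A_L$ that are rationally trivial modulo $I$. With $\varpi=\xi\bmod p$, the \emph{Kummer class}
\[
\kappa_I\in H^1\bigl(\Gamma,(A_L/I)[1/p]\bigr)
\]
is the class of the cocycle $g\mapsto\log[g(\varpi)/\varpi]$.
\end{definition}

Our main result is the following trichotomy.

\begin{theorem}\label{thm:main}
Let $L$ be a tower and $I\subseteq A_L$ a modulus. Then $T$ is an equivalence from $\Mod^I_{\varphi,\Gamma}(A_L)$ onto the category of free $\Z_p$-representations of $G$ that are
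\begin{enumerate}
\item semi-stable over some finite subextension of $L/K$, if $I\not\subseteq\fn$ (in which case $\kappa_I=0$);
\item semi-stable, if $I\subseteq\fn$ and $\kappa_I=0$;
\item crystalline, if $\kappa_I\ne0$.
\end{enumerate}
Moreover, $N$ lies in $\Mod^I_{\varphi,\Gamma}(A_L)$ as soon as $(N/IN)[1/p]$ is generated by its $\Gamma$-invariants.
\end{theorem}

We next compute $\kappa_I$. Let $\breve K$ be the completion of the maximal unramified extension of $K$. We call $L$ a \emph{Kummer tower} if $L\breve K$ contains a compatible system of $p$-power roots of some $q\in\breve K$ with $0<|q|<1$. The tower $\overline K$ is Kummer. An abelian tower is not, because the class of $q$ in $H^1(\breve K,\Z_p(1))$ would be torsion.

For a non-zero sequence $\mm=(m_n)_{n\ge0}$ of non-negative integers with $\sum nm_np^{-n}<\infty$, put
\[
J(\mm)=\bigcap_{n\ge0}\xi_n^{m_n}A,\qquad M_n=m_0+\dots+m_n.
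\]

\begin{theorem}\label{thm:kappa}
Let $L$ be a tower.
\begin{enumerate}
\item Let $I$ be a modulus with $\varphi(I)\subseteq I$. Then $I\subseteq\fn$, and $\kappa_I=0$ if and only if $L$ is Kummer and $I=(\varphi^{-n}(\mu)A)_L$ for some $n\ge0$.
\item The ideal $I=J(\mm)_L$ is a modulus. It lies in $\fn$ if and only if $M_n\to\infty$. Furthermore:
\begin{enumerate}
\item if $n-M_n$ is not bounded below, then $\kappa_I\ne0$;
\item if $n-M_n-\log_p(1+\max_{i\le n}m_i)\to\infty$, then $\kappa_I=0$;
\item if $L/K$ is abelian and $\mm$ is bounded, then $\kappa_I=0$ if and only if $n-M_n\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{example}
Let $L=K_\infty$. Then \emph{every} $\varphi$-stable modulus cuts out exactly the crystalline representations. Now let $S\subseteq\Z_{\ge0}$ be non-empty and $I=\bigcap_{n\in S}\xi_nA_L$. We get the representations that are semi-stable over some $K(\mu_{p^n})$ if $S$ is finite, the semi-stable ones if $S$ and its complement are infinite, and the crystalline ones if the complement is finite. So only finitely many factors of $\mu$ can be dropped. The tower matters too: for $L=\overline K$, the modulus $\mu A$ gives the semi-stable representations and $\mu^2A$ gives the crystalline ones.
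\end{example}

The second problem has a positive answer, already modulo a single Teichm\"uller element.

\begin{theorem}\label{thm:inv}
For every non-zero $a\in\fm_F$ we have $(A/[a]A)^G=W(k)$. Also $(A/\fq)^G=W(k)$, and hence $(A_L/\fq_L)^\Gamma=W(k)$ for every tower $L$.
\end{theorem}

For the ideals in Theorem \ref{thm:Wat} there is no need to invert $p$. The module attached to a representation $T$ by Theorem \ref{thm:main} does not depend on $I$, and we denote it by $N_L(T)$.

\begin{theorem}\label{thm:int}
Let $L$ be a tower and let $a\in\OO_{\widehat L}^\flat$ satisfy $0<v(a)\le p/e$. For a $(\varphi,\Gamma)$-module $N$ over $A_L$, the following are equivalent:
\begin{enumerate}
\item $N\cong N_L(T)$ for a crystalline $T$;
\item $N$ is trivial modulo $[a]$;
\item $N/\fq_LN$ is generated by its $\Gamma$-invariants;
\item $N$ is trivial modulo $(\mu\fn)_L$.
\end{enumerate}
If $L$ is not Kummer, they are also equivalent to
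\begin{enumerate}
\item[(5)] $N$ is trivial modulo $(\mu A)_L$.
\end{enumerate}
The bound $p/e$ is optimal: if $v(a)>p/e$, then {\rm(1)} does not imply {\rm(2)}.
\end{theorem}

Thus (W1) and (W2) are equivalent to each other, and $\varphi$-finiteness can be deleted from (W2).

\begin{remark}
The closed ideals excluded from the definition of a modulus cannot characterize crystalline representations. If $I\subseteq\xi_nA$ with $n<0$, then $\Z_p(1)$ does not occur, since $N\otimes A[1/p]/\xi_n\cong T(N)\otimes\Cp$. If $I\supseteq\fn_L$, all semi-stable representations occur. We do not describe these degenerate categories further. Also, in the range between (a) and (b) of Theorem \ref{thm:kappa} (2), Theorem \ref{thm:main} still applies, but we evaluate $\kappa_I$ only in the cases covered by (1) and (c).
\end{remark}

Here is the strategy. A modulus lies in some $\xi_nA$ or in some $[a]A$. In both cases we show that $T(N)$ is de Rham and determines $N$. The $p$-adic monodromy theorem then reduces the problem to the monodromy operator, whose contribution to the Galois action is governed by $\kappa_I$. The main new step is to show that $\kappa_I$ does not vanish. If it did, there would be an almost invariant element $z=[b]\cdot(\text{unit})$. We approximate $\varphi^n(z)$ by a Laurent series in a cyclotomic variable. Almost invariance forces the exponent of the leading term to be divisible by a much higher power of $p$ than $p^n$, whereas this exponent is a fixed multiple of $p^n$. The same approximation proves Theorem \ref{thm:inv}. The vanishing of $\kappa_I$ in Theorem \ref{thm:kappa} (2)(b) is obtained by interpolation.

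The closest earlier works are \cite{Wat24} and \cite{Du}. For $L=\overline K$, Du characterizes de Rham representations by a condition modulo $\xi$, and semi-stable ones by an additional condition modulo $\fn$. Section \ref{sec:dR} is essentially a variant of these results, and the idea of detecting crystalline representations modulo $\fq$ is also his. Semi-stable and de Rham versions of Theorem \ref{thm:Wat} are announced in \cite{Wat24}. The congruence \eqref{eq:GLS} is known \cite{GLS14}, and it is a criterion for being crystalline when imposed on a basis of a given Breuil--Kisin module \cite{Oze18,Gao23}. Our criteria involve no such descent datum. For relative Wach modules over an unramified base, see \cite{AB26} and the references there. Where \cite{Wat24} uses prismatic $F$-crystals \cite{BS23}, we use the results of M. Kisin and T. Liu.

\subsection*{Notation}
We keep the notation above and fix a tower $L$. Put $H=\Gal(\overline K/L)$ and $F_L=F^H$, so that $A_L=A^H$. Let $G^\circ\subseteq G$ be the inertia group and $H^\circ=H\cap G^\circ$. Put $K_0=W(k)[1/p]$, $\breve K_0=W(\overline k)[1/p]$, $B=A[1/p]$ and $B_L=A_L[1/p]$. We write $\bar x$ for $x\bmod p$, and $\nu\colon A\to W(\overline k)$ for the projection, whose kernel is $\fn$. We have $\xi=[\varpi]-p\omega$ with $\omega\in A_L^\times$, and the valuation $v$ of $F$ is normalized by $v(\varpi)=1$. The $\xi_n$ generate distinct maximal ideals of $B$ and of $B_L$.

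Let $\chi$ be the cyclotomic character and $t=\log[\epsilon]$. For $q\in\OO_{\Cp}$, we write $q^\flat\in\OO_F$ for a compatible system of $p$-power roots of $q$. Fix a uniformizer $\pi$ of $K$, and define $c\colon G\to\Z_p$ by $g(\pi^\flat)=\epsilon^{c(g)}\pi^\flat$. The coboundary $g\mapsto gx-x$ is denoted by $\partial x$. For the period rings and the equality $\mu A=\bigcap_{n\ge0}\xi_nA$, see \cite{Fon94}.

The ring $A$ carries the weak topology. If $f\in A\setminus pA$, then multiplication by $f$ is a homeomorphism onto $fA$, and $A/f$ is $p$-torsion free and $p$-adically complete and separated. So $B/f$ is a Banach algebra, in which the elements of $\fn$ are topologically nilpotent.

\section{Preliminaries}
This section collects what we need on valuations, descent and stable ideals, and constructs the modules $N_L(T)$.

\subsection{Gauss valuations}
For $r>0$, let $\Lambda^r$ be the ring of all $x=\sum_{i\ge0}p^i[x_i]\in W(F)$ with $v(x_i)+ir\to\infty$. It is complete for the multiplicative $G$-invariant valuation $v_r(x)=\min_i(v(x_i)+ir)$. The subring $\Lambda_L^r=(\Lambda^r)^H$ is the completion of $A_L[1/[\varpi]]$. Both rings are principal ideal domains \cite[\S2]{Ked16}.

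For $x\in A$ and $n\geq0$ put
\[
v_0(x)=\inf_iv(x_i)=\lim_{r\to0}v_r(x),\qquad w_n(x)=v_1(\varphi^nx)=\min_i\,(p^nv(x_i)+i).
\]
Then $v_0$ is multiplicative, and $x\in[a]A$ if and only if $v_0(x)\ge v(a)$.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item We have $w_n\ge M_n$ on $J(\mm)$. In particular $w_n(\mu)\ge n$.
\item If $x\notin\fn$, then $w_n(x)$ is bounded. On a compact subset of $\fn$, $w_n$ tends to $\infty$ uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $J(\mm)$ is divisible by $\prod_{i\le n}\xi_i^{m_i}$, and $w_n(\xi_i)=1$ for $i\le n$. This gives (1). If $x\notin\fn$, some $x_i$ is a unit. On a compact subset of $\fn$, each function $v(x_i)$ has a positive lower bound. This gives (2).
\end{proof}

\subsection{Descent}
By \emph{Hilbert 90} we mean the following standard facts, for a closed subgroup $\Delta\subseteq\Gal(\overline k/k)$ and continuous cocycles. The set $H^1(\Delta,\GL_d(W(\overline k)))$ is trivial. So is $H^1(\Delta,M)$ for every $p$-torsion free, $p$-adically complete $W(\overline k)$-module $M$ with a continuous semi-linear action. The next lemma is the usual argument of Tate and Sen.

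\begin{lemma}\label{lem:descent}
Let $f\in A\setminus pA$ generate an $H$-stable ideal. An element of $A$ that is $H$-invariant modulo $f\fn$ is congruent modulo $f\fn$ to an $H$-invariant one. The same holds for a basis of a finite free $A$-module with a continuous semi-linear $H$-action.
\end{lemma}
\begin{proof}
We must show that continuous cocycles of $H$ in $f\fn$ and in $1+\Mat_d(f\fn)$ are coboundaries. As $f\fn$ is $p$-adically complete with reduction $\bar f\fm_F$, successive approximation reduces us to cocycles in $\bar f\fm_F$ and in $1+\Mat_d(\bar f\fm_F)$.

Let $U$ be a cocycle of the second kind. By compactness, $v(U_h-1)\ge s>v(\bar f)$ for all $h$. Fix $0<\delta<\min(1,s-v(\bar f))$. Choose an open normal subgroup $H'$ on which $v(U_h-1)\ge s+2$. By tilting, $F^{H'}/F_L$ is Galois with group $H/H'$, so some $\alpha\in F^{H'}$ has trace $1$. Replacing $\alpha$ by a $p$-power root, we may assume $v(\alpha)>-\delta$. Put $Q=\sum_\tau\tau(\alpha)U_\tau$, where $\tau$ runs through representatives of $H/H'$. Then
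\[
v(Q-1)\ge s-\delta,\qquad v\bigl(Q^{-1}U_hh(Q)-1\bigr)\ge s+1\quad(h\in H).
\]
Iterating this step trivializes $U$. The additive case is the same argument for unipotent $2\times2$ matrices.
\end{proof}

\subsection{Stable ideals}
Let $\Sigma$ be the set of elements of $A_L$ divisible neither by $p$ nor by any $\xi_n$ with $n<0$. It is multiplicative and $\Gamma$-stable, and it contains $[\varpi]$.

\begin{proposition}\label{prop:ideals}
\begin{enumerate}
\item A $\Gamma$-stable ideal of $B_L$ that is not contained in $\fn B$ is generated by a finite product of elements $\xi_n$, $n\in\Z$.
\item A modulus lies in $\xi_nA$ for some $n\ge0$ or in $[a]A$ for some $a\in\fm_F$.
\item Every modulus meets $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I\subseteq A_L$ be a non-zero stable ideal with $A_L/I$ $p$-torsion free, and let $r>0$. The maximal ideals of $\Lambda^r$ other than $(p)$ are points of the space $|Y|$ of Fargues and Fontaine, and the only points of $|Y|$ with finite $G$-orbit are the $(\xi_n)$ \cite[Th\'eor\`eme 2.5.1, Proposition 10.1.1]{FF18}. The ideal $I\Lambda^r$ is prime to $p$, and $G$ permutes its prime factors. So it is generated by a finite product $h_r$ of elements $\xi_n$ that are not units of $\Lambda^r$. Since $I\Lambda^r_L$ is principal, and two $H$-invariant generators of $I\Lambda^r$ differ by a unit of $\Lambda_L^r$, we have $I\Lambda_L^r=h_r\Lambda_L^r$.

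(1) Let $I$ be the intersection of the given ideal with $A_L$, and take $f\in I$ outside $\fn$ and $pA$. We may assume that $f$ is not a unit. Then $f=[b]y+p^dy'$ with $0\ne b\in\fm_{F_L}$, $y\in A_L$, $y'\in A_L^\times$ and $d\ge1$. In $B_L/f$ the element $[b]$ is a topologically nilpotent unit and $p^d/[b]$ lies in $A_L/f$. Hence $A_L\to B_L/f$ extends continuously to $\Lambda_L^r$ for $r=v(b)/d$. It follows that $h_r\in IB_L$. As the $\xi_n$ generate maximal ideals, $IB_L$ is generated by a divisor of $h_r$.

(2) Let $I$ be a modulus contained in no $\xi_nA$. Then $I\subseteq\fn$ by (1). Also $h_r=1$ for all $r$, since $\xi_n\Lambda^r\cap A=\xi_nA$ whenever $\xi_n$ is not a unit of $\Lambda^r$. Put $\delta=\inf_{f\in I}v(\bar f)$. If $\delta=0$, then $\fn_L=I+p\fn_L$, and separatedness gives $I=\fn_L$, which is excluded. So $\delta>0$.

Fix $r>0$. Choose $b\in F_L$ with $0<v(b)<r$, and $f\in I$ with $v(\bar f)<\delta+v(b)$. For $x\in I$ we can write $[b]x=fy_0+px_1$ with $y_0\in A_L$ and $x_1\in I$. Iterating, we get
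\[
x=f\sum_{i\ge0}p^i[b]^{-i-1}y_i\quad\text{in }\Lambda^r_L,\qquad y_i\in A_L.
\]
Thus $f$ generates $I\Lambda^r_L$, so it is a unit of $\Lambda_L^r$. The inequality $v_r(z)\le v(\bar z)$, applied to $z=f^{\pm1}$, gives $v_r(f)=v(\bar f)\ge\delta$. Therefore $v_r(x)\ge\delta-r$. Letting $r\to0$, we obtain $v_0\ge\delta$ on $I$.

(3) Take $f\in I\setminus pA_L$. If $\xi_n$ divides an element of $f+pA_L$, then $p^{-n}\le v(\bar f)$. This leaves finitely many $n<0$. By prime avoidance, some $y\in I$ is divisible by none of these $\xi_n$. Then $f+p^jy\in\Sigma$ for almost all $j\geq1$.
\end{proof}

\subsection{The Kummer cocycle}
Put $B^+_\rig=\bigcap_j\varphi^j(B_\crys^+)$, and let $f\in A\setminus pA$. For large $j$ we have $[p^\flat]^{p^j}\in(p,f)$, so this element has divided powers in $A/f$. Hence $A\to A/f$ extends uniquely to $\varphi^j(A_\crys)$. We obtain homomorphisms $B_\rig^+\to B/f$, compatible with $G$, with $\varphi$ and with divisibility in $f$. In particular $B^+_\rig$ maps to $B/JB$ for every non-zero ideal $J\subseteq A$, and it maps $G$-equivariantly to
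\[
\widehat B=\varprojlim_{f\in\Sigma}B/f.
\]
By Lemma \ref{lem:descent}, the image of $(B/f[\varpi])^H$ in $B/f$ lies in $B_L/f$. So $\widehat B^H=\varprojlim_fB_L/f$. By Proposition \ref{prop:ideals} (3), this ring maps $\Gamma$-equivariantly to $B_L/IB_L$ for every modulus $I$.

For $x\in\OO_F^\times$ we have $\log[x]\in(B_\rig^+)^{\varphi=p}$, with $\log[x]=0$ for $x\in\overline k{}^\times$. For $x\in1+\fm_F$, its image in $B/f$ is the sum of the usual series. Put $\kappa(g)=\log[g(\varpi)/\varpi]$. This cocycle vanishes on $H$, it represents $\kappa_I$, and
\begin{equation}\label{eq:kappa}
\kappa(g)=e\,c(g)\,t+\partial\lambda(g),\qquad\text{where }\lambda=\log[\varpi/(\pi^\flat)^e].
\end{equation}
The element $\ell=\log([p^\flat]/p)+\log[\varpi/p^\flat]$ of $B_\dR^+$ satisfies $\partial\ell=\kappa$, so it is $H$-invariant. The Ax--Sen--Tate theorem and induction on $m$ give $(B/\xi_n^m)^H=B_L/\xi_n^m$. Since $\varphi(\kappa)=p\kappa$, we obtain
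\begin{equation}\label{eq:ell}
\kappa=\partial\ell_n\ \text{ in }B_L/\xi_n^m,\qquad\text{where }\ell_n=p^n\varphi^{-n}(\ell\bmod\xi^m).
\end{equation}

\subsection{The modules attached to de Rham representations}\label{sec:dR}
A module for the tower $\overline K$ will be called a \emph{$(\varphi,G)$-module over $A$}. We use Fargues' theorem \cite[Lemma 4.26, Theorem 4.28]{BMS18}. It says that for a finite free $A$-module $N$ with a Frobenius as above, $N[1/\mu]=T(N)\otimes A[1/\mu]$, and that $N\mapsto(T(N),N\otimes B_\dR^+)$ is an equivalence onto the pairs $(T,\Xi)$ with $\Xi$ a $B_\dR^+$-lattice in $T\otimes B_\dR$.

For a de Rham representation $T$, let $\Ninf(T)$ correspond to $\Xi=D_\dR(T[1/p])\otimes_KB_\dR^+$. It is a $G$-stable lattice in $T\otimes A[1/\mu]$, hence a $(\varphi,G)$-module over $A$. Its formation is compatible with tensor products, duals and restriction to open subgroups.

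Call a $(\varphi,\Gamma)$-module $N$ over $A_L$ \emph{de Rham} if $N\otimes_{A_L,\theta}\Cp$ is spanned by its $G$-invariants. In that case $N\otimes B_\dR^+$ has an invariant basis, because $H^1(G,\Cp(i))=0$ for $i>0$ \cite{Tat67}. So $T(N)$ is de Rham, and
\begin{equation}\label{eq:rigid}
N\otimes_{A_L}A=\Ninf(T(N)),\qquad N=\Ninf(T(N))^H.
\end{equation}
In particular, $T$ is fully faithful on de Rham modules.

Put $u=[\pi^\flat]$ and $\mathfrak S=W(k)[[u]]$, and let $E$ be the Eisenstein polynomial of $\pi$. Let $\mathcal S\subseteq A_\crys$ be the $p$-completed divided power envelope of $(E)\subseteq\mathfrak S$, which we also view in $K_0[[u]]$. Call a semi-stable $T$ \emph{effective} if $\mathrm{Fil}^0D_\dR(T[1/p])=D_\dR(T[1/p])$. Every semi-stable $T$ is the tensor product of an effective one and the dual of some $\Z_p(-i)$, $i\ge0$.

\begin{theorem}[{\cite{Kis06}, \cite[Theorem 2.3.1, \S3]{Liu10}, \cite[\S6]{Bre97}}]\label{thm:KL}
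Let $T$ be effective of rank $d$, and let $\ee$ be a basis of the Kisin module $\mathfrak M$ attached contravariantly to $T^\vee$. Then $A\otimes_{\varphi,\mathfrak S}\mathfrak M$ is a $(\varphi,G)$-module over $A$ with associated representation $T$. The matrix $\Phi$ of $\varphi$ in $\ee$ has entries in $W(k)[[u^p]]$. There is $Z\in\GL_d(\mathcal S[1/p])$ with $Z(0)=1$ such that the basis $\ff=\ee Z$ over $B_\crys^+$ satisfies
\[
\varphi(\ff)=\ff\,\Phi(0),\qquad g(\ff)=\ff\exp(-c(g)t\NN_0).
\]
Here $\NN_0\in\Mat_d(K_0)$ is the matrix of the monodromy operator. It is nilpotent, and it vanishes if and only if $T$ is crystalline.
\end{theorem}

As $\theta(t)=0$, this module is de Rham, so it equals $\Ninf(T)$. The formula for $\varphi(\ff)$ means that
\begin{equation}\label{eq:Z}
Z=\Phi\,\varphi(Z)\,\Phi(0)^{-1}.
\end{equation}

\begin{proposition}\label{prop:NL}
Let $T$ be a free de Rham $\Z_p$-representation of $G$.
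\begin{enumerate}
\item $T$ is semi-stable if and only if $G^\circ$ acts trivially on $\Ninf(T)/\fn$.
\item $T$ comes from a de Rham module over $A_L$ if and only if it is semi-stable over a finite subextension of $L/K$. That module is then $N_L(T):=\Ninf(T)^H$.
\item If $T$ is semi-stable, then $N_L(T)\otimes\widehat B^H$ has a basis in which $g\in\Gamma$ acts by $\exp(\kappa(g)\NN)$. Here $\NN\in\Mat_d(K_0)$ is nilpotent, and $\NN=0$ if and only if $T$ is crystalline.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By the $p$-adic monodromy theorem \cite{Ber02,Col08}, $T$ is semi-stable over a finite Galois extension $K'/K$. In Theorem \ref{thm:KL}, the basis $\ff\exp(\NN_0\log u)$ over $B_\st^+$ is invariant. Applying this over $K'$ and twisting, we get
\[
\Ninf(T)\otimes B_\st^+=D\otimes B_\st^+,\qquad D=(T\otimes B_\st)^{\Gal(\overline K/K')}.
\]
The map $\nu$ extends to a $G$-equivariant map $B_\st^+\to\breve K_0$ killing $\log u$. So $(\Ninf(T)/\fn)[1/p]\cong D\otimes\breve K_0$ equivariantly. Finally, $T$ is semi-stable if and only if $G^\circ$ acts trivially on $D$.

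(2) By Hilbert 90 and Lemma \ref{lem:descent} with $f=1$, the module $\Ninf(T)$ has an $H$-invariant basis if and only if $H^\circ$ acts trivially on $\Ninf(T)/\fn$. We have just seen that $G^\circ$ acts on it through a finite quotient. So this happens if and only if the inertia group of some finite subextension of $L/K$ acts trivially. Now use (1) and \eqref{eq:rigid}.

(3) We may assume that $T$ is effective. By \eqref{eq:Z},
\[
Z\in\Phi\,\varphi(\Phi)\cdots\varphi^{j-1}(\Phi)\,\varphi^j(Z)\GL_d(K_0)\qquad(j\geq1).
\]
So $Z$ has entries in $B_\rig^+$. It is invertible in $B/f$ for $f\in\Sigma$: this holds for $\varphi^j(Z)$ when $j$ is large, and $\det\varphi^i(\Phi)$ is a unit times a power of $\xi_{-i-1}$. Thus $\ff$ is a basis of $\Ninf(T)\otimes\widehat B$. Put $\NN=-\NN_0/e$. By \eqref{eq:kappa}, $g$ acts on the basis $\ff\exp(\lambda\NN)$ by $\exp(\kappa(g)\NN)$. In particular this basis is $H$-invariant.
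\end{proof}

\section{Triviality modulo an ideal}
\subsection{Almost invariant elements}
We recall the Tate--Sen conditions for $\Lambda^1$, which go back to F. Cherbonnier and P. Colmez \cite{CC98}; see \cite[\S\S7--10]{Col08} and \cite[Proposition 4.2.1]{BC08}. We need them only for $K=K_0$. Fix a sufficiently large integer $m$, and put $X=\varphi^{-m}(\mu)$ and $\rho=v(\bar X)\in\Q_{>0}$. The series
\[
P=\sum_{j\in\Z}a_jX^j,\qquad a_j\in W(k),\quad v_p(a_j)+j\rho\to\infty\ \ (j\to-\infty),
\]
form a subring $\Lambda_m$ of $\Lambda^1$, and $v_1(P)=\min_j(v_p(a_j)+j\rho)$. Put $H_\chi=\Ker\chi$. There is a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item[(TS1)] For every open normal subgroup $H'\subseteq H_\chi$, there is $\alpha\in(\Lambda^1)^{H'}$ with $\sum_{\tau\in H_\chi/H'}\tau(\alpha)=1$ and $v_1(\alpha)\ge-c_0$.
\item[(TS2)] There is a $G$-equivariant additive projector $R\colon(\Lambda^1)^{H_\chi}\to\Lambda_m$ with $v_1(Rz)\ge v_1(z)-c_0$.
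\item[(TS3)] There is $\gamma_0\in G$ with $v_1(z)\ge v_1(\gamma_0z-z)-c_0$ for all $z\in\Ker R$.
\end{enumerate}

\begin{lemma}\label{lem:Laurent}
Assume $K=K_0$. There is a constant $c_1$ such that, if $z\in A$ and $v_1(gz-z)\ge s$ for all $g\in G$, then some $P=\sum a_jX^j\in\Lambda_m$ satisfies
\[
v_1(z-P)\ge s-c_1,\qquad v_p(j)+v_p(a_j)+j\rho\ge s-c_1\quad(j\ne0).
\]
\end{lemma}
\begin{proof}
Choose an open normal subgroup $H'\subseteq H_\chi$ on which $v_1(hz-z)\ge s+c_0+1$, and take $\alpha$ as in (TS1). The sum $z_1=\sum_\tau\tau(\alpha z)$ over representatives of $H_\chi/H'$ satisfies $v_1(z_1-z)\ge s-c_0$, and $v_1(hz_1-z_1)\ge s+1$ for $h\in H_\chi$. Iterating, we find an $H_\chi$-invariant $z'$ with $v_1(z'-z)\ge s-c_0$. Put $P=Rz'$. By (TS2) and (TS3), $v_1(z-P)\ge s-3c_0$. Hence $v_1(gP-P)\ge s-3c_0$ for all $g$.

Fix $\gamma\in G$ with $\chi(\gamma)\ne1$ so close to $1$ that $y=\gamma(X)/X-1$ satisfies $v_1(y)>1$. Then $y\neq0$ and
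\[
\gamma P-P=\sum_{i\ge1}\frac{y^i}{i}\sum_j\binom{j-1}{i-1}ja_jX^j.
\]
Let $s'=v_1(\sum_jja_jX^j)$, which we may assume finite. The term $i=1$ has valuation $v_1(y)+s'$. The others have larger valuation, because $(i-1)v_1(y)>v_p(i)$ for $i\ge2$. Therefore $s'\ge s-3c_0-v_1(y)$.
\end{proof}

\begin{lemma}\label{lem:Baire}
Let $N$ be a finite free $A$-module with a continuous semi-linear $G$-action. If $x\in N$ is invariant modulo $\fq$, then it is invariant modulo $[b]$ for some $b\in\fm_F$.
\end{lemma}
\begin{proof}
The sets $\{g\mid gx-x\in[\varpi^{1/p^n}]N\}$ form an increasing sequence of closed subgroups with union $G$. By Baire's theorem one of them is open, hence of finite index. So a later one equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Lemma \ref{lem:Baire}, it suffices to treat $A/[a]A$. Let $x\in A$ satisfy $v_0(gx-x)\ge s>0$ for all $g\in G$. Then $\nu(x)\in W(k)$. Subtracting it, we may assume $x\in\fn$, and we must show that $v_0(x)\ge s$.

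Assume first that $K=K_0$. Let $n$ be large, and apply Lemma \ref{lem:Laurent} to $z=\varphi^n(x)$ with the bound $p^ns$. We estimate the terms of $P$ with respect to $v_2$. We have $v_2\ge v_1$ and $v_2(a_jX^j)=2v_p(a_j)+j\rho$. If $0<|j|\le p^{2n}$, then $v_p(j)\le2n$, so $v_2(a_jX^j)\ge p^ns-c_1-2n$. Since $v_1(P)\ge0$, we also have $v_p(a_j)\ge\max(0,-j\rho)$. Hence $v_2(a_jX^j)\ge|j|\rho$, which exceeds $p^ns$ when $|j|>p^{2n}$. Consequently
\[
v_2(z-a_0)\ge p^ns-c_1-2n.
\]
As $\nu(z-a_0)=-a_0$, we have $v_2(z-a_0)\le2v_p(a_0)=v_2(a_0)$. So the same lower bound holds for $v_2(z)=p^nv_{2/p^n}(x)$. Dividing by $p^n$ and letting $n\to\infty$ gives $v_0(x)\ge s$.

For general $K$, suppose that $s_0=v_0(x)<s$. Let $y\in\fn$ be the product of the $\tau(x)$, where $\tau$ runs through representatives of $\Gal(\overline K/K_0)/G$. Then $v_0(y)=es_0$, whereas $v_0(gy-y)\ge(e-1)s_0+s$ for all $g\in\Gal(\overline K/K_0)$. This contradicts the first case.
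\end{proof}

\subsection{The class $\kappa_I$}
The next proposition is the source of all our non-vanishing results.

\begin{proposition}\label{prop:key}
Let $J\subseteq A$ be a non-zero $G$-stable ideal with $A/J$ $p$-torsion free. Assume that
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\Bigl(\inf_{y\in Y}w_n(y)-n\Bigr)=\infty\qquad\text{for every compact }Y\subseteq J.
\end{equation}
Then the restriction of $\kappa$ to $G^\circ$ is not a coboundary in $B/JB$. In particular, $\kappa_I\ne0$ for every modulus $I\subseteq J$.
\end{proposition}
\begin{proof}
Replacing $K$ by $\breve K$, we may assume $G=G^\circ$. Suppose that $\kappa$ is a coboundary. By \eqref{eq:kappa}, so is $g\mapsto c(g)t$. The logarithmic series shows that $t=\mu+\mu^2\beta$ in $B/JB$ for some $\beta\in B$. Clearing denominators, we find $l\ge0$ and $x\in A$ such that $p^l\beta\in A$ and
\[
y_g:=gx-x-p^lc(g)(\mu+\mu^2\beta)\in J\qquad(g\in G).
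\]
The $y_g$ form a compact set. By \eqref{eq:small} and Lemma \ref{lem:w}, $J\subseteq\fn$. Subtracting the invariant element $\nu(x)$, we may assume $x\in\fn$.

Put $z=(1-x)[\pi^\flat]^{p^l}$. Since $[\epsilon]^{p^lc(g)}\equiv1+p^lc(g)\mu$ modulo $\mu^2$, we have
\[
g(z)/z-1\in y_gA+\mu^2A+\mu\,g(x)A.
\]
By \eqref{eq:small} and Lemma \ref{lem:w}, there are real numbers $\Omega_n$ with $\limsup\Omega_n=\infty$ such that
\begin{equation}\label{eq:Omega}
w_n(g(z)/z-1)\ge n+\Omega_n\qquad(g\in G).
\end{equation}
Let $z'$ be the product of the $\tau(z)$ over representatives $\tau$ of $\Gal(\overline K/K_0)/G$. It satisfies \eqref{eq:Omega} for all $g\in\Gal(\overline K/K_0)$, and it lies in $[b]A^\times$ with $v(b)=p^l$.

Apply Lemma \ref{lem:Laurent} over $K_0$ to $\varphi^n(z')$, with $s=p^{n+l}+n+\Omega_n$, for any $n$ such that $n+\Omega_n>c_1$. Then $v_1(\varphi^n(z')-P)>p^{n+l}$, so $v(\bar P)=p^{n+l}$. Hence $j=p^{n+l}/\rho$ is an integer and $a_j$ is a unit. For this $j$, the second inequality of the lemma reads
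\[
n+l-v_p(\rho)=v_p(j)\ge n+\Omega_n-c_1.
\]
This contradicts $\limsup\Omega_n=\infty$.
\end{proof}

By Lemma \ref{lem:w}, condition \eqref{eq:small} holds for $J=[a]A$ with $0\neq a\in\fm_F$, for $J=\mu\fn$, and for $J=J(\mm)$ when $n-M_n$ is not bounded below. For $J=\mu A$, the answer depends on the tower.

\begin{proposition}\label{prop:mu}
There exists $x\in B_L$ with $\kappa=\partial x$ in $B/\mu$ if and only if $L$ is Kummer. In this case $\mu A$ has an $H$-invariant generator.
\end{proposition}
\begin{proof}
Assume that $x$ exists. In $B/\mu\fn B$ we can write $\kappa-\partial x=\beta t$, where $\beta\colon G\to\breve K_0(1)$ is a continuous cocycle vanishing on $H$. Restrict it to $G^\circ$ and expand it in an orthonormal basis of $\breve K_0$ over $\Q_p$. The coordinates are cocycles in $\Q_p(1)$ that vanish on $H^\circ$ and tend to $0$ uniformly. By Kummer theory, $H^1(G^\circ,\Z_p(1))=\pi^{\Z_p}\times(1+\fm_{\breve K})$, and coboundaries correspond to changing the system of roots. After rescaling the non-zero coordinates, we therefore get
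\[
\beta|_{G^\circ}=\sum_ib_i\beta_i,\qquad b_i\in\breve K_0,\quad b_i\to0,
\]
where $\beta_i$ is the Kummer cocycle of an $H^\circ$-invariant $q_i^\flat$ with $q_i\in\pi^{\Z_{\ge0}}(1+\fm_{\breve K})$.

Suppose that $L$ is not Kummer. Then every $q_i$ lies in $1+\fm_{\breve K}$. So $v(q_i^\flat-1)\ge1/e$, and the elements $\log[q_i^\flat]$ are bounded in $B/\mu^2$. The sum $y=\sum_ib_i\log[q_i^\flat]$ converges there, and $\kappa=\partial(x+y)$ on $G^\circ$ in $B/\mu\fn B$. This contradicts Proposition \ref{prop:key}.

Conversely, let $q^\flat$ be $H^\circ$-invariant, with $q\in\breve K$ and $l=ev_p(q)>0$. For some $g\in G^\circ$, the $H^\circ$-invariant element $g(q^\flat)/q^\flat$ is a non-trivial power of $\epsilon$. So $\mu$ lies in $A'=A^{H^\circ}$. Hilbert 90 for $\mu A/\mu\fn$ and Lemma \ref{lem:descent} now give an $H$-invariant generator of $\mu A$.

In $(A'/\mu)[1/p]$ we have $t=0$. So $x_1=l^{-1}\log[\varpi^l/(q^\flat)^e]$ satisfies $\partial x_1=\kappa$ on $G^\circ$. Thus $\kappa-\partial x_1$ is a continuous cocycle of $G/G^\circ$ in $(A'/\mu)^{G^\circ}[1/p]$, hence a coboundary by Hilbert 90. This gives $y\in A'$ and $j\geq0$ with $\kappa=p^{-j}\partial y$ in $B/\mu$. The restriction of $\partial y$ to $H$ has values in $\mu A$ and vanishes on $H^\circ$. By Hilbert 90 for $\mu A/\mu\fn$, we can change $y$ by an element of $\mu A$ to make it $H$-invariant modulo $\mu\fn$. By Lemma \ref{lem:descent}, we can then take $y\in A_L$.
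\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
We begin with (2). Put $J=J(\mm)$, $I=J_L$, $\varpi_i=\varpi^{1/p^i}$ and $\omega_i=\varphi^{-i}(\omega)$, so that $\xi_i=[\varpi_i]-p\omega_i$. For $l\ge0$ choose $b_l\in\fm_{F_L}$ with $v(b_l)\ge\sum_{i>l}im_ip^{-i}$ and $b_l\neq0$, in such a way that $v(b_l)\to0$. The product
\[
\tau_l=[b_l]\prod_{i>l}\Bigl(1-\bigl(p\omega_i/[\varpi_i]\bigr)^i\Bigr)^{m_i}
\]
converges $p$-adically in $A_L$. It is divisible by $\xi_i^{m_i}$ for all $i>l$, and $\bar\tau_l=b_l$. In particular $I\ne0$. Dividing an element of $I$ by $\xi_n$ with $n<0$, when this is possible, gives an element of $I$. So $I\not\subseteq\xi_nA$ for $n<0$. The ring $A_L/I$ embeds in $\prod_nA/\xi_n^{m_n}$, and $[\varpi]\notin I$. Thus $I$ is a modulus. By Lemma \ref{lem:w}, it lies in $\fn$ if $M_n\to\infty$. Otherwise it contains a finite product of the $\xi_n$, which is not in $\fn$.

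\smallskip
(a) This follows from Proposition \ref{prop:key}.

\smallskip
(b) By \eqref{eq:ell}, it suffices to find $x\in B_L$ with $x\equiv\ell_n$ modulo $\xi_n^{m_n}$ for all $n$. Fix $n$ with $m_n\ge1$, choose $l>n$ with $v(b_l)<p^{-n}$, and put
\[
f_n=\tau_l\prod_{0\le i\le l,\ i\ne n}\xi_i^{m_i}.
\]
Let $R_n$ be the image of $A[\xi_n/p]$ in $B/\xi_n^{m_n}$. Since $\xi_n/p$ is nilpotent in it, $R_n$ is local, $p^{m_n}R_n\subseteq A/\xi_n^{m_n}$, and $[\varpi_n]\in pR_n^\times$. It follows that $\xi_i\in pR_n^\times$ for $i<n$. It also follows that $y\in[\bar y]R_n^\times$ for every $y\in A$ with $v(\bar y)<p^{-n}$, for example for $\tau_l$ and for $\xi_i$ with $i>n$. So $[\varpi_n]f_n$ divides $p^j$ in $R_n$ as soon as
\[
j\ge M_{n-1}+\sum_{i>n}m_ip^{n-i}+2\qquad(M_{-1}=0).
\]
Next, $[p^\flat]/p-1\in A\cdot\xi/p$, and the image of $A_\crys$ in $B/\xi^{m_n}$ lies in that of $A[\xi/p]$. Hence $\ell_n\in p^{n-\lfloor\log_pm_n\rfloor-c_2}R_n$, with $c_2$ independent of $n$. We can therefore write $\ell_n=p^{k_n}f_n[\varpi_n]y_n$ with $y_n\in A$ and
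\[
k_n\ge n-M_n-\sum_{i>n}m_ip^{n-i}-\log_pm_n-c_2-3.
\]
Since $M_n+\sum_{i>n}m_ip^{n-i}=(1-p^{-1})\sum_{j\ge0}p^{-j}M_{n+j}$, the hypothesis gives $k_n\to\infty$.

The element $[\varpi_n]f_n$ is an $H$-invariant unit of $B/\xi_n^{m_n}$, so $y_n$ is $H$-invariant modulo $\xi_n^{m_n}$. By Lemma \ref{lem:descent}, $[\varpi_n]y_n$ is congruent modulo $\xi_n^{m_n}$ to some $z_n\in A_L$. Then $x=\sum_np^{k_n}f_nz_n$, summed over the $n$ with $m_n\geq1$, converges in $B_L$ and has the required property.

\smallskip
(c) In view of (b), assume that $n-M_n$ does not tend to $\infty$. We must show that $\kappa_I\ne0$. If the image of $J$ in $\OO_F$ is not principal, then $J=\fq J+pJ$, and we put $J'=J$. Otherwise $J=fA$ for some $f$, and we put $J'=f\fn$. In both cases, for each $j$, the ideal $J'$ is covered by the increasing family of ideals $[b]J+p^jJ$, $0\ne b\in\fm_F$. These are open in $J$, since they contain $J\cap([b]f_0,p^j)$ for any $f_0\in J\setminus pA$. So $w_n-M_n\to\infty$ uniformly on compact subsets of $J'$, and $J'$ satisfies \eqref{eq:small}. This settles the first case.

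In the second case, we claim that $G^\circ$ acts non-trivially on the $\breve K_0$-line $V=fB/f\fn B$. Otherwise $g(f)/f\in1+\fn$ for all $g\in G^\circ$. As $f$ generates $J$, its order at $\xi_n$ is exactly $m_n$, so $z_n=\theta(\varphi^n(f)/t^{m_n})\neq0$. By Lemma \ref{lem:w},
\[
\chi(g)^{m_n}g(z_n)/z_n=\theta\varphi^n(g(f)/f)\longrightarrow1\qquad\text{uniformly on }G^\circ.
\]
For $i\ne0$, the groups $H^0$ and $H^1$ of $G^\circ$ with values in $\Cp(i)$ vanish \cite{Tat67}. By the open mapping theorem, $\sup_{g\in G^\circ}|\chi(g)^ig(z)/z-1|$ therefore has a positive lower bound for $z\in\Cp^\times$. Since $\mm$ takes some non-zero value infinitely often, we get a contradiction. This proves the claim.

So $\gamma-1$ is bijective on $V^H$ for some $\gamma\in\Gamma$. As $\Gamma$ is abelian, $H^1(\Gamma,V^H)=0$. Suppose that $\kappa=\partial x$ modulo $I$ with $x\in B_L$. In $B/J'B$, the difference $\kappa-\partial x$ is a cocycle of $\Gamma$ in $V^H$. Hence $\kappa$ is a coboundary in $B/J'B$, contrary to Proposition \ref{prop:key}.

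\smallskip
We now prove (1). If $I\subseteq[a]A$ with $a\in\fm_F$, then $I\subseteq\fn$, and $\kappa_I\ne0$ by Proposition \ref{prop:key}. By Proposition \ref{prop:ideals} (2), it remains to treat the moduli contained in some $\xi_nA$. Take $n\ge0$ minimal. Then $\varphi^n(I)$ is again a modulus, and its Kummer class vanishes if and only if $\kappa_I$ does, since $\varphi(\kappa)=p\kappa$. So we may assume $n=0$.

Let $m_j$ be the largest integer with $I\subseteq\xi_j^{m_j}A$. Since $\varphi(I)\subseteq I$, we have $m_{j+1}\ge m_j$. In particular $I\subseteq\mu A\subseteq\fn$. If $L$ is Kummer and $I=(\mu A)_L$, then $\kappa_I=0$ by Proposition \ref{prop:mu}. Conversely, assume $\kappa_I=0$. Then $L$ is Kummer by Proposition \ref{prop:mu}, and $I\not\subseteq\mu\fn$ by Proposition \ref{prop:key}. Write $I=\mu'I'$, where $\mu'$ is an $H$-invariant generator of $\mu A$. By Proposition \ref{prop:ideals} (1), $I'B_L$ is generated by a finite product of the $\xi_j$. Hence $m_j=1$ for large $j$, and so for all $j\ge0$. As $m_j=0$ for $j<0$, the product is empty, and $I=(\mu A)_L$.
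\end{proof}

\subsection{Triviality modulo $[a]$}
Theorem \ref{thm:inv} allows us to apply Dwork's trick without any $\varphi$-finiteness hypothesis.

\begin{proposition}\label{prop:Dwork}
Let $N$ be a $(\varphi,G)$-module over $A$ and let $0\ne a\in\fm_F$. If $N\otimes B/[a]$ is generated by its $G$-invariants, then $N$ is de Rham.
\end{proposition}
\begin{proof}
Let $d$ be the rank of $N$. Choose a row $\mathbf x\in N^d$ that is invariant modulo $[a]$ and gives a basis of $(N/\fn)[1/p]$. An element of $A\setminus\fn$ is a power of $p$ times a unit, plus an element of $\fq$. It is therefore a unit of $B/[a]$. This applies to $\det\mathbf x$ and to $\varphi(\xi)$. So $\mathbf x$ is a basis of $N\otimes B/[a]$, and the matrix $\Phi_0$ of $\varphi$ in this basis is invertible and $G$-invariant. By Theorem \ref{thm:inv}, $\Phi_0\in\GL_d(K_0)$.

Put $\mathcal M=(N\otimes A_\crys)^d$. Since $\varphi(\xi)A_\crys=pA_\crys$, the formula $\Psi(\mathbf y)=\varphi(\mathbf y)\Phi_0^{-1}$ defines a $G$-equivariant operator on $\mathcal M[1/p]$, with $\Psi(\mathcal M)\subseteq p^{-l}\mathcal M$ for some $l$. Then $\Psi^n([a]\mathcal M)\subseteq p^{-ln}[a]^{p^n}\mathcal M$, which tends to $0$. Both $\Psi(\mathbf x)-\mathbf x$ and $g\mathbf x-\mathbf x$ lie in $[a]\mathcal M[1/p]$. Hence $\mathbf s=\lim\Psi^n(\mathbf x)$ exists, is fixed by $G$ and $\Psi$, and satisfies $\nu(\mathbf s)=\nu(\mathbf x)$.

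Let $\delta\in B_\crys^+$ be the determinant of $\mathbf s$ in a basis of $N$. Then $\nu(\delta)\ne0$ and $\varphi(\delta)\in\delta B_\crys^+$. For every $y\in B_\crys^+$ we have $\theta\varphi^n(y)-\varphi^n\nu(y)\to0$. Indeed, this holds on the dense subring $B$ by Lemma \ref{lem:w}, and these maps send $A_\crys$ into $\OO_{\Cp}$. So $\theta\varphi^n(\delta)\ne0$ for large $n$, and therefore $\theta(\delta)\ne0$. Thus $\mathbf s$ gives an invariant basis of $N\otimes_\theta\Cp$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=B_L/IB_L$. For any $(\varphi,\Gamma)$-module $N$ and any $n,m\ge0$, the map $\varphi^n$ induces an equivariant semi-linear bijection
\begin{equation}\label{eq:shift}
N\otimes B_L/\xi_n^m\xrightarrow{\ \sim\ }N\otimes B_L/\xi^m,
\end{equation}
because $\varphi(\xi)$ is a unit of $B_L/\xi_j^m$ for $j\ge0$.

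Suppose that $N\otimes R$ is generated by its invariants. By Proposition \ref{prop:ideals} (2), either \eqref{eq:shift} or Proposition \ref{prop:Dwork} shows that $N$ is de Rham. So the functor $T$ is fully faithful on such modules. By Proposition \ref{prop:NL} (2), each of them is $N_L(T)$ for a representation $T$ that is semi-stable over a finite subextension of $L/K$. From now on let $T$ be any such representation and $N=N_L(T)$. We determine when $N\otimes R$ is generated by invariants, and show that it then has an invariant basis.

Assume $I\not\subseteq\fn$. By Proposition \ref{prop:ideals} (1), $R$ is a finite product of rings $B_L/\xi_n^m$ with $n\ge0$. So $\kappa_I=0$ by \eqref{eq:ell}. A $G$-invariant basis of $N\otimes B_\dR^+$ gives a $\Gamma$-invariant basis of $N\otimes(B/\xi^m)^H=N\otimes B_L/\xi^m$. By \eqref{eq:shift}, $N\otimes R$ has an invariant basis. This proves (1).

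Assume $I\subseteq\fn$. If $N\otimes R$ is generated by invariants, then $T$ is semi-stable by Proposition \ref{prop:NL} (1). So let $T$ be semi-stable. By Proposition \ref{prop:NL} (3), $N\otimes R$ has a basis $\ff'$ on which $g$ acts by $\exp(\kappa(g)\NN)$. If $T$ is crystalline, this basis is invariant. If $\kappa=\partial x$ with $x\in R$, then $\ff'\exp(-x\NN)$ is an invariant basis.

It remains to show that $\kappa_I=0$ if $\NN\ne0$ and $N\otimes R$ is generated by invariants. Let $j\ge1$ be maximal with $\NN^j\ne0$. The map $\nu$ is defined on $R$, and there is an invariant vector $\ff'y$, $y\in R^d$, with $\NN^j\nu(y)\ne0$. Invariance means that $g(y)=\exp(-\kappa(g)\NN)y$. Hence
\[
\partial(\NN^jy)=0,\qquad\partial(\NN^{j-1}y)=-\kappa\,\NN^jy.
\]
Taking a suitable coordinate, we obtain $r\in R^\Gamma$ such that $\nu(r)\ne0$ and $r\kappa$ is a coboundary.

By Proposition \ref{prop:ideals} (1), the inverse image of $rR$ in $B_L$ is generated by a finite product $h$ of elements $\xi_n$. Write $IB_L=h'I'$, where $h'$ is a product of powers of the factors of $h$, and the stable ideal $I'$ is comaximal with $h$. Then $R=B_L/h'\times B_L/I'$ equivariantly. In the first factor $\kappa$ is a coboundary by \eqref{eq:ell}. In the second it is a coboundary because $r$ is an invariant unit there. So $\kappa_I=0$.
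\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Clearly (2) implies (3), and (4) implies (5). Assume (3). By Lemma \ref{lem:Baire} and Nakayama's lemma, $N/[b]N$ is generated by invariants for some non-zero $b\in\fm_{F_L}$. The ideals $[b]A_L$, $(\mu\fn)_L$ and $(\mu A)_L$ are moduli. The first two have non-zero Kummer class by Proposition \ref{prop:key}. So does the third if $L$ is not Kummer, by Proposition \ref{prop:mu}. Theorem \ref{thm:main} now shows that (3) and (4) each imply (1), as does (5) when $L$ is not Kummer.

We show that (1) implies (2) and (4). These two conditions are stable under tensor products and duals, so we may assume that $T$ is effective. In the notation of Theorem \ref{thm:KL}, the matrix of $g$ in the basis $\ee$ is $U_g=Zg(Z)^{-1}$. Since $\theta\varphi^n(Z)\in\GL_d(K)$, we have $\theta\varphi^n(U_g)=1$ for all $n\ge0$. So $U_g\equiv1$ modulo $\mu$. Applying \eqref{eq:Z} twice gives, over $K_0[[u]]$,
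\begin{equation}\label{eq:Zmod}
Z\equiv1\bmod u^p,\qquad Z\equiv\Phi\,\Phi(0)^{-1}\bmod u^{p^2}.
\end{equation}
For non-zero $b\in\fm_F$, the element $[p^\flat]$ is nilpotent in $B/[b]$. So there is a continuous equivariant map $B_\crys^+\to B/[b]$, which on $\mathcal S[1/p]$ is truncation of power series. Hence $U_g\equiv1$ modulo $u^p$. As no $\xi_n$ divides $u$, we conclude that
\begin{equation}\label{eq:GLS}
U_g\equiv1\bmod\mu u^p.
\end{equation}
Choose $b\in F_L$ with $v(b)=1/e$. Then $\mu u^p\in\mu[b]\fn$. By Lemma \ref{lem:descent}, $N=N_L(T)$ has a basis $\ee'\equiv\ee$ modulo $\mu[b]\fn$. This proves (4). Moreover,
\[
\varphi(\ee')\equiv\varphi(\ee)\equiv\ee\,\Phi(0)\bmod[b^p]\Ninf(T).
\]
So the invariant basis $\ee$ of $\Ninf(T)/[b^p]$ lies in $(N/[b^p])[1/p]$. It lies in $N/[b^p]$, because $A_L/[b^p]\to A/[b^p]$ is injective modulo $p$. It is a basis of $N/[b^p]$, being congruent to $\ee'$ modulo the maximal ideal. This proves (2).

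Finally we prove optimality. We may assume $p/e<v(a)\le p^2/e$. Every Kisin module of height at most $1$ comes from a $p$-divisible group (\cite[Theorem 2.2.7]{Kis06}, and \cite{Kim12} for $p=2$). So there is an effective crystalline $T$ with
\[
\Phi=\begin{pmatrix}1&u^p\\0&\varphi(E)\end{pmatrix}.
\]
Suppose that $\Ninf(T)/[a]$ has an invariant basis. By Theorem \ref{thm:inv}, it has the form $\ff Q=\ee ZQ$ with $Q\in\GL_2(K_0)$. Thus $ZQ\in\GL_2(A/[a])$. Applying $\nu$ gives $Q\in\GL_2(W(k))$, so $Z$ has entries in $A/[a]$. By \eqref{eq:Zmod}, its upper right entry is $u^p/\varphi(E(0))$. Hence $u^p\in pA+[a]A$, which contradicts $v(a)>p/e$.
\end{proof}

\begin{thebibliography}{BMS18}

\bibitem[AB26]{AB26} Abhinandan and D. Benois, \emph{Log-crystalline representations and $(\varphi,\Gamma)$-modules}, arXiv:2609.11266.

\bibitem[BC08]{BC08} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

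\bibitem[Ber02]{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Ber04]{Ber04} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[Bre97]{Bre97} C. Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths}, Math. Ann. \textbf{307} (1997), 191--224.

\bibitem[BS23]{BS23} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023), 507--562.

\bibitem[CC98]{CC98} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

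\bibitem[Col08]{Col08} P. Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque \textbf{319} (2008), 117--186.

\bibitem[Du]{Du} H. Du, \emph{Arithmetic Breuil--Kisin--Fargues modules and comparison of integral $p$-adic Hodge theories}, arXiv:1910.02939.

\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fon90]{Fon90} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem[Fon94]{Fon94} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Gao23]{Gao23} H. Gao, \emph{Breuil--Kisin modules and integral $p$-adic Hodge theory}, J. Eur. Math. Soc. \textbf{25} (2023), 3979--4032.

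\bibitem[GLS14]{GLS14} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem[Ked16]{Ked16} K. S. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, Int. Math. Res. Not. (2016), no.~8, 2544--2567.

\bibitem[Kim12]{Kim12} W. Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. \textbf{19} (2012), 121--141.

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Liu10]{Liu10} T. Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010), 117--138.

\bibitem[Oze18]{Oze18} Y. Ozeki, \emph{Lattices in crystalline representations and Kisin modules associated with iterate extensions}, Doc. Math. \textbf{23} (2018), 497--541.

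\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Wat24]{Wat24} T. Watanabe, \emph{On the $(\varphi,\Gamma)$-modules corresponding to crystalline representations}, arXiv:2405.19829.

\bibitem[Wat26]{Wat26} T. Watanabe, \emph{A remark on an integral structure of the imperfect coefficient ring of $(\varphi,\Gamma)$-modules}, arXiv:2604.17559.

\end{thebibliography}
\end{document}
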